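# Blown-up intersection cochains via basic sets: a direct proof of the comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chataur, Saralegi-Aranguren and Tanré proved that, over a field, the blown-up cochains of a filtered face set compute its Goresky–MacPherson intersection cohomology. Over $\mathbb Q$, so do the blown-up Sullivan forms. We give a short proof that uses no links, no cone formula and no induction on the depth of the filtration. Both theories are images of maps between ordinary relative (co)homology groups, and one matching of cells identifies the two images. The statement about forms follows by tensoring a natural chain homotopy.

## 1. Statements

### 1.1. Definitions

We use the definitions of [CST1]. Fix $n\ge 0$ and a commutative ring $R$.

A *filtered face set* $K$ is a simplicial set without degeneracies in which the domain of each simplex $\sigma$ is decomposed as a join $\Delta_0*\dots*\Delta_n$, compatibly with faces. Some of the $\Delta_i$ may be empty. No finiteness is assumed.

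The vertices of $\Delta_i$ have *weight* $i$. The simplex $\sigma$ is *regular* if $\Delta_n\neq\emptyset$. The non-regular simplices form a face subset $\Sigma$. Put
$$I(\sigma)=\{i<n:\Delta_i\ne\emptyset\},\qquad m_i(\sigma)=\text{the number of vertices of weight}\le i .$$

A *loose perversity* is any sequence of integers $\bar q(1),\dots,\bar q(n)$. It is a *perversity* if $\bar q(\ell)\le\bar q(\ell+1)\le \bar q(\ell)+1$. We write $q_i=\bar q(n-i)$ for $0\le i<n$.

**Chains.** A simplex $\sigma$ is *$\bar p$-admissible* if
$$m_{n-\ell}(\sigma)-1\le\dim\sigma-\ell+\bar p(\ell)\quad\text{whenever } 1\le \ell\le n\text{ and }m_{n-\ell}(\sigma)>0 .\tag{1}$$
The complex $C_*^{\mathrm{GM},\bar p}(K)$ consists of the $R$-chains $c$ such that $c$ and $\partial c$ are combinations of admissible simplices. Its $R$-dual is $C^*_{\mathrm{GM},\bar p}(K)$.

**Blow-ups.** A *universal system* $F$ is a contravariant functor from standard simplices and face inclusions to non-negatively graded cochain complexes of free $R$-modules. The main examples are the simplicial cochains $C$ and, over $\mathbb Q$, the polynomial forms $A_{PL}$.

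The *blow-up* of a regular simplex is the prism $c\Delta_0\times\dots\times c\Delta_{n-1}\times\Delta_n$. Here $c\Delta_i$ is the cone on $\Delta_i$, with the apex as last vertex, and $c\emptyset$ is a point. An element $\omega\in\widetilde F(K)$ is a family
$$\omega_\sigma\in F(c\Delta_0)\otimes\dots\otimes F(c\Delta_{n-1})\otimes F(\Delta_n),$$
indexed by the regular simplices and compatible with restriction to regular faces.

Such an $\omega$ is *$\bar q$-admissible* if the following holds for every regular $\sigma$ and every $i\in I(\sigma)$: after restricting factor $i$ from $c\Delta_i$ to $\Delta_i$, every nonzero homogeneous component of $\omega_\sigma$ has total degree at most $q_i$ in the factors $i+1,\dots,n$. The complex $\widetilde F_{\bar q}(K)$ consists of the $\omega$ such that $\omega$ and $d\omega$ are admissible.

### 1.2. The theorem and its previous proofs

**Main Theorem** ([CST1, Theorem B and the de Rham theorem deduced from it]). *Let $K$ be a filtered face set. Let $\bar p,\bar q$ be perversities with $\bar q\ge0$ and $\bar p(\ell)+\bar q(\ell)=\ell-2$ for $1\le\ell\le n$.*

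1. *If $R$ is a field, evaluation on the top cell of each prism is a quasi-isomorphism $\chi:\widetilde C_{\bar q}(K)\to C^*_{\mathrm{GM},\bar p}(K)$.*
2. *If $R=\mathbb Q$, integration is a quasi-isomorphism $\widetilde A_{PL,\bar q}(K)\to\widetilde C_{\bar q}(K)$.*

The proof in [CST1] runs through the first four sections of its first chapter. It introduces a two-parameter family of skeleta, decomposes their relative terms using "expanded links", and axiomatizes "filtered theories of cochains". It then verifies four axioms and a cone formula for each theory, and concludes by a double induction. Part 2 is a case of a general change-of-system statement, Theorem A of [CST1], which is proved with the same machinery.

Later, [CST2, Theorem F] proved a version of part 1 for general perversities on paracompact separable CS sets. That proof is a local-to-global argument based on Mayer–Vietoris sequences and cone formulas. The related comparison of simplicial and singular theories in [CST3] uses induction over residual complexes and links. I know of no earlier proof that avoids local computation followed by induction.

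### 1.3. What is new

The contribution is the proof. For part 1 it is Section 2, which uses only the definitions and elementary homological algebra. For part 2 it is Section 3. No result of [CST1–3] is used. The argument also yields more than the Main Theorem.

* Theorem 1 expresses blown-up cohomology through ordinary cohomology, for **every ring and every loose perversity**. Part 1 extends from fields to self-injective rings such as $\mathbb Z/m$.
* Theorem 3 proves Theorem A of [CST1] with the stronger conclusion that the comparison map is a **natural chain homotopy equivalence**. The printed hypothesis of Theorem A needs a correction, which does not affect the Main Theorem. The appendix explains this and is not used in any proof.

Several ingredients are borrowed. The blow-up goes back to [BHS], and its cell basis appears in [CST2, §2]. The description of intersection homology as an image, using "basic sets", is due to Goresky and MacPherson [GM, §3]. The same algebra underlies Deligne's décalage [De]. The least bad index below resembles the "bad face" in the appendix of [CST1]. The natural contraction of polynomial forms onto cochains is Dupont's [Du]. The key new step is Lemma 2.

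## 2. Blown-up cochains and intersection chains

In this section $R$ is any commutative ring and $\bar q$ is any loose perversity. Put
$$b_i(\sigma)=m_i(\sigma)+q_i .$$

### 2.1. Intersection homology is an image

For $k\in\mathbb Z$ define the *basic set*
$$Q_k=\{\sigma\in K:\ b_i(\sigma)<k\ \text{ for all } i\in I(\sigma)\}.$$
It is closed under faces, and $Q_k\subset Q_{k+1}$. We abbreviate the pair $(Q_k,Q_k\cap\Sigma)$ to $(Q_k,\Sigma)$. Its chain complex has the regular simplices of $Q_k$ as a basis. Define a subcomplex $IC_*$ of $C_*(K,\Sigma)$ by
$$IC_k=\{c\in C_k(Q_k,\Sigma):\ \partial c\in C_{k-1}(Q_{k-1},\Sigma)\}.$$
Its $k$-cycles are the $k$-cycles of $(Q_k,\Sigma)$. Such a cycle bounds in $IC_*$ exactly when it bounds in $(Q_{k+1},\Sigma)$. Hence
$$H_k(IC_*)=\operatorname{im}\big(H_k(Q_k,\Sigma)\to H_k(Q_{k+1},\Sigma)\big).\tag{2}$$

*Under the hypotheses of the Main Theorem, $IC_*=C_*^{\mathrm{GM},\bar p}(K)$.* Indeed, (1) says that $b_i(\sigma)<\dim\sigma$ for all $i<n$ with $m_i(\sigma)>0$. Since $q_i$ is non-increasing in $i$, it suffices to test the indices at which $m_i$ jumps, which are those in $I(\sigma)$. So a $k$-simplex is admissible exactly when it lies in $Q_k$.

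Moreover, since $\bar q\ge0$, an admissible simplex with $I(\sigma)\neq\emptyset$ has at least two vertices of weight $n$: take $i=\max I(\sigma)$. So admissible simplices and their facets are regular, and working modulo $\Sigma$ changes nothing.

### 2.2. Blown-up cohomology is an image

A *cell* is a pair $(\sigma,S)$ with $\sigma$ regular and $S\subset I(\sigma)$. It stands for the face of the prism of $\sigma$ obtained by replacing $c\Delta_i$ with $\Delta_i$ for each $i\in S$. Its dimension is $\dim\sigma-|S|$.

Every face of a prism arises in this way from a unique regular face of the underlying simplex and a unique $S$. Therefore $\widetilde C^k(K)$ is the module of all $R$-valued functions on $k$-cells. The differential is dual to the product boundary
$$\partial(\sigma,S)=\sum_j\pm(\partial_j\sigma,S)+\sum_{i\in I(\sigma)\setminus S}\pm(\sigma,S\cup\{i\}),\tag{3}$$
where the first sum runs over those $j$ for which $(\partial_j\sigma,S)$ is a cell. For $S=\emptyset$ the signs in the first sum are the usual $(-1)^j$, because $\dim c\Delta_i$ is the number of vertices of $\Delta_i$.

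For $i<n$, the factors $0,\dots,i$ of $(\sigma,S)$ have total dimension $m_i(\sigma)-|S\cap[0,i]|$. For a $k$-cell, the remaining factors thus have total dimension at most $q_i$ exactly when $b_i(\sigma)-|S\cap[0,i]|\ge k$. Define the *height* of a cell by
$$h(\sigma,S)=\min_{i\in S}\big(b_i(\sigma)-|S\cap[0,i]|\big),\qquad h(\sigma,\emptyset)=+\infty .$$
Then *a $k$-cochain is admissible exactly when it is supported on cells of height at least $k$.*

Let $W_k$ consist of the cochains, of all degrees, supported on cells of height at least $k$. Each cell on the right of (3) has height at most $h(\sigma,S)$, so $W_k$ is a subcomplex. Clearly $W_k\subset W_{k-1}$.

The $k$-cocycles of $\widetilde C_{\bar q}(K)$ are those of $W_k$. Such a cocycle is a coboundary in $\widetilde C_{\bar q}(K)$ exactly when it is one in $W_{k-1}$. Hence
$$H^k(\widetilde C_{\bar q}(K))=\operatorname{im}\big(H^k(W_k)\to H^k(W_{k-1})\big).\tag{4}$$

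### 2.3. Comparing the images

Put $\chi(\omega)(\sigma)=\omega(\sigma,\emptyset)$. If $\sigma\in Q_{k+1}$, each cell $(\sigma,\{i\})$ has height $b_i(\sigma)-1<k$. By (3), $\chi$ therefore gives a cochain map
$$\chi_k:W_k\to C^*(Q_{k+1},\Sigma).$$
In particular, $\chi(d\omega)(c)=\chi(\omega)(\partial c)$ for $\omega\in\widetilde C^k_{\bar q}(K)$ and $c\in IC_{k+1}$. So $\chi$ is also a cochain map $\widetilde C_{\bar q}(K)\to\operatorname{Hom}_R(IC_*,R)$.

**Theorem 1.** *For every $K$, $R$ and $\bar q$, the map $\chi$ induces isomorphisms*
$$H^k(\widetilde C_{\bar q}(K))\cong\operatorname{im}\big(H^k(Q_{k+1},\Sigma)\to H^k(Q_k,\Sigma)\big).$$
*If $R$ is a field, or more generally is injective as an $R$-module, then $\chi:\widetilde C_{\bar q}(K)\to\operatorname{Hom}_R(IC_*,R)$ is a quasi-isomorphism.*

The proof inserts a complex between consecutive $W$'s on which $\chi_k$ is a quasi-isomorphism.

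**Lemma 2.** *For each $k$ there is a subcomplex $Y_k$, with $W_{k+1}\subset Y_k\subset W_k$, such that $\chi_k:Y_k\to C^*(Q_{k+1},\Sigma)$ is a quasi-isomorphism.*

*Proof.* Call $i\in I(\sigma)$ *bad for $\sigma$* if $b_i(\sigma)>k$. Thus $\sigma\in Q_{k+1}$ exactly when $\sigma$ has no bad index. Also, if $h(\sigma,S)\ge k$, then every element of $S$ is bad for $\sigma$.

Let $v(\sigma)$ be the least bad index, or $\infty$ if there is none. Call a cell $(\sigma,S)$ *selected* if
$$h\big(\sigma,\,S\setminus\{v(\sigma)\}\big)\ge k+1 .$$
Let $Y_k$ consist of the cochains supported on selected cells.

*(a) The inclusions.* A cell of height at least $k+1$ is selected, because shrinking $S$ cannot lower the height.

Next, a selected cell has height at least $k$. This is clear if $v=v(\sigma)\notin S$. If $v\in S$, the other elements of $S$ are bad, hence larger than $v$. Adding $v$ to $S\setminus\{v\}$ then lowers each term of the minimum by one, and introduces the new term $b_v(\sigma)-1\ge k$.

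*(b) $Y_k$ is a subcomplex.* We must show that $(\sigma,S)$ is selected whenever a cell on the right of (3) is. This is clear for the cells $(\sigma,S\cup\{i\})$, and also when $S=\emptyset$.

So let $(\tau,S)$ be selected, where $S\ne\emptyset$ and $\tau$ is obtained from $\sigma$ by deleting a vertex of weight $w$. By (a), $h(\tau,S)\ge k$, so all elements of $S$ are at least $v(\tau)$.

* If $w\le v(\tau)$, then $b_i(\sigma)=b_i(\tau)+1$ for all $i\in S$. Hence $h(\sigma,S)=h(\tau,S)+1\ge k+1$.
* If $w>v(\tau)$, then $\sigma$ and $\tau$ have the same vertices of weight at most $v(\tau)$. Hence $v(\sigma)=v(\tau)=:v$, and $h(\sigma,S\setminus\{v\})\ge h(\tau,S\setminus\{v\})\ge k+1$.

In both cases $(\sigma,S)$ is selected.

*(c) The quasi-isomorphism.* Over a regular $\sigma\in Q_{k+1}$, the only selected cell is $(\sigma,\emptyset)$. So $\chi_k$ maps $Y_k$ onto $C^*(Q_{k+1},\Sigma)$, with kernel $\operatorname{Hom}_{\mathbb Z}(D,R)$. Here $D$ is the free abelian chain complex on the selected cells with $\sigma\notin Q_{k+1}$, and its boundary is (3) with all other cells omitted.

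Filter $D$ by $\dim\sigma$. The associated graded complex is a direct sum of complexes $D_\sigma$, in which only the second sum of (3) survives. Selection does not depend on whether $v(\sigma)\in S$, so the cells of $D_\sigma$ come in pairs
$$(\sigma,S),\quad(\sigma,S\cup\{v(\sigma)\}),\qquad v(\sigma)\notin S .$$
The second members span a subcomplex. The component of $\partial$ from first members to second members sends each cell to plus or minus its partner. Thus $D_\sigma$ is the mapping cone of an isomorphism, and is acyclic.

The filtration is bounded below and exhaustive, so $D$ is acyclic. An acyclic complex of free abelian groups is contractible, so $\operatorname{Hom}_{\mathbb Z}(D,R)$ is acyclic. ∎

*Proof of Theorem 1.* Consider the commutative square
$$\begin{array}{ccc}
H^k(W_k)&\xrightarrow{\ \alpha\ }&H^k(W_{k-1})\\
{\scriptstyle\chi_k}\big\downarrow&&\big\downarrow{\scriptstyle\chi_{k-1}}\\
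H^k(Q_{k+1},\Sigma)&\xrightarrow{\ \beta\ }&H^k(Q_k,\Sigma).
\end{array}$$
By Lemma 2 the left map is onto, so $\chi_{k-1}$ maps $\operatorname{im}\alpha$ onto $\operatorname{im}\beta$. The map $\alpha$ factors through $H^k(Y_{k-1})$, which maps injectively to $H^k(Q_k,\Sigma)$. So $\chi_{k-1}$ is injective on $\operatorname{im}\alpha$. With (4), this proves the first assertion.

Now suppose that $\operatorname{Hom}_R(-,R)$ is exact. Then $\beta$ is the transpose of $f:H_k(Q_k,\Sigma)\to H_k(Q_{k+1},\Sigma)$. Evaluation of cocycles on cycles therefore identifies $\operatorname{im}\beta$ with $\operatorname{Hom}_R(\operatorname{im}f,R)$. By (2), this module is
$$\operatorname{Hom}_R(H_k(IC_*),R)=H^k(\operatorname{Hom}_R(IC_*,R)).$$
The composite isomorphism sends $[\omega]$ to $[c]\mapsto\chi(\omega)(c)$, so it is the map induced by $\chi$. ∎

Together with §2.1, this proves part 1 of the Main Theorem.

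**Remark.** The numbers $q_i$ may be allowed to depend on $\sigma$, provided that $q_i(\tau)=q_i(\sigma)$ whenever $\tau$ is a face of $\sigma$ with $i\in I(\tau)$. The proof is unchanged. So Theorem 1 also covers perversities defined stratum by stratum, on any filtered space, with no local conical structure.

## 3. Changing the universal system

For a subcomplex $L$ of a simplex, let $F(L)$ be the complex of compatible families of elements of $F$ on the simplices of $L$. The system $F$ is *extendable* if $F(\Delta^m)\to F(\partial\Delta^m)$ is onto for all $m$. It is *of differential coefficients* if all face maps induce quasi-isomorphisms.

A natural transformation $\psi:F\to G$ induces $\Psi=\psi^{\otimes(n+1)}:\widetilde F(K)\to\widetilde G(K)$. This map preserves admissibility, and it is multiplicative if $\psi$ is.

**Theorem 3.** *Let $R$ be a commutative ring, $\bar q$ a loose perversity, and $\psi:F\to G$ a natural transformation of extendable universal systems. Suppose that each $\psi_{\Delta^m}$ is a chain homotopy equivalence. Then*
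$$\Psi:\widetilde F_{\bar q}(K)\to\widetilde G_{\bar q}(K)$$
*is a chain homotopy equivalence, naturally in $K$.*

*The hypothesis on $\psi$ holds if $F$ and $G$ are of differential coefficients, $\psi_{\Delta^0}$ is a quasi-isomorphism, and one of the following is true:*

* *(i) each of the complexes $F(\Delta^m)$ and $G(\Delta^m)$ is bounded;*
* *(ii) $R$ has finite global dimension;*
* *(iii) $R$ is Noetherian.*

*Proof.* **Step 1: the homotopies can be chosen naturally.** This is an acyclic-models argument. Let $E$ be the mapping cone of $\psi$. It is extendable and degreewise free, and each $E(\Delta^m)$ has a contraction $\kappa$. We construct a contraction $s$ of $E$ that commutes with face maps.

First, the surjection $r_m:E(\Delta^m)\to E(\partial\Delta^m)$ splits as a map of graded modules. This is trivial for $m=0$. Attaching the faces of $\partial\Delta^m$ one at a time gives a finite filtration of $E(\partial\Delta^m)$ with quotients $\ker r_j$, $j<m$. By induction these are degreewise projective. Hence so is $E(\partial\Delta^m)$, and $r=r_m$ has a graded section $u$.

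Suppose that $s$ has been defined on simplices of dimension less than $m$. It gives a contraction $s'$ of $E(\partial\Delta^m)$. Then $t=dus'+us'd$ is a cochain map with $rt=1$. On $E(\Delta^m)$ put
$$s=ts'r+(1-tr)\kappa .$$
Then $ds+sd=1$ and $rs=s'r$, which completes the induction.

In any additive category, a map of complexes with contractible cone is a homotopy equivalence. So $\psi$ has a natural homotopy inverse $\varphi$, with natural homotopies.

**Step 2: tensor the homotopy.** Put $e=\varphi\psi$ and write $1-e=d\eta+\eta d$ with $\eta$ natural. With the usual Koszul signs, set
$$H=\sum_{j=0}^n e^{\otimes j}\otimes\eta\otimes1^{\otimes(n-j)},\qquad \Phi=\varphi^{\otimes(n+1)} .$$
Then $dH+Hd=1-\Phi\Psi$, by telescoping.

The operator $H$ commutes with restriction to every face of a prism, so it acts on $\widetilde F(K)$. It raises the degree of no tensor factor, so it preserves admissibility. If $\omega$ and $d\omega$ are admissible, then so are $H\omega$ and
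$$dH\omega=\omega-\Phi\Psi\omega-Hd\omega .$$
Thus $H$ is a homotopy between $1$ and $\Phi\Psi$ on $\widetilde F_{\bar q}(K)$. The same argument applies to $\Psi\Phi$. This proves the first assertion.

**The sufficient conditions.** Restriction to a vertex shows that each $\psi_{\Delta^m}$ is a quasi-isomorphism. So $E(\Delta^m)$ is a bounded below acyclic complex of free modules. It is contractible if its cocycle modules $Z^j$ are projective.

In case (i), this follows by descending induction on $j$. In case (ii), it holds because $Z^j$ is an $N$-th syzygy of $Z^{j+N}$ for every $N$.

Case (iii) is not needed for the Main Theorem, and for it we quote two results. Over a Noetherian ring of Krull dimension $\delta$, finite projective dimensions are at most $\delta$ [RG, Part II, 3.2.6]. All the $Z^j$ have finite projective dimension, so the syzygy argument at each prime shows that they are flat. An acyclic complex of projective modules with flat cocycle modules is contractible [N, Theorem 8.6]. ∎

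*Proof of part 2 of the Main Theorem.* The systems $A_{PL}$ and $C$ are extendable, of differential coefficients, and bounded on each simplex. Integration is a natural cochain map, and it is the identity of $\mathbb Q$ on $\Delta^0$. These are classical facts about a single simplex; see [FHT, §10]. Apply Theorem 3(i). ∎

In this case Dupont's explicit contraction [Du] can replace Step 1, so Step 2 is the whole proof.

## Appendix. The hypothesis of Theorem A

Theorem A of [CST1] concerns extendable systems of differential coefficients over any commutative ring. It asserts that $\Psi$ is a quasi-isomorphism if $\psi_{\Delta^0}$ induces $H^0(F(\Delta^0))\cong H^0(G(\Delta^0))\cong R$.

Read literally, this fails for the projection $C\oplus C[-1]\to C$ when $K$ is a regular point. The proof in [CST1] uses the evidently intended hypothesis that the whole cohomology of $F(\Delta^0)$ and of $G(\Delta^0)$ is $R$.

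Theorem 3 proves the intended statement for all systems over Noetherian rings, and for bounded systems over all rings. This includes $C$, $A_{PL}$ and $A_{PL}\otimes C$, the systems used in [CST1]. We now show that the intended statement is false if both restrictions are dropped.

**An acyclic complex.** We construct a commutative ring $R$ and an acyclic complex $P$ of free $R$-modules, in degrees $\ge0$, such that $P/2P$ is not acyclic. For noncontractible bounded below acyclic complexes of projectives over noncommutative rings, see [P].

Let $A=\mathbb Z[a_j:j\in\mathbb N]/(a_j^2:j\in\mathbb N)$. For an infinite set $J=\{j_1<j_2<\dots\}\subset\mathbb N$, put
$$N_J=\operatorname{colim}\big(A\xrightarrow{a_{j_1}}A\xrightarrow{a_{j_2}}\cdots\big).$$
This module is flat, of projective dimension at most $1$. The image $e_J$ of the initial $1$ is nonzero modulo $2$. If $J$ and $J'$ are disjoint, then $N_J\otimes N_{J'}\cong N_{J\cup J'}$, with $e_J\otimes e_{J'}\mapsto e_{J\cup J'}$. If $J\cap J'$ is infinite, the tensor product is zero.

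Partition $\mathbb N$ into infinite blocks $B_1,B_2,\dots$ and let $M=\bigoplus_r N_{B_r}$. Let $E^i$ be the sum of countably infinitely many copies of each $N_J$ for which $\mathbb N\setminus J$ is a union of exactly $i$ blocks. Then $E^i\otimes M\cong E^{i-1}$ for $i\ge0$, where $E^{-1}=0$.

Let $R$ be the quotient of the square-zero extension $A\ltimes(M/2M)$ by the relation $2=e_{B_1}$. As $A$ is torsion-free, there is an exact sequence $0\to M/2M\to R\to A/2A\to0$. The flat $R$-modules $T^i=E^i\otimes_AR$ therefore fit into exact sequences
$$0\to E^{i-1}/2E^{i-1}\to T^i\to E^i/2E^i\to0 .$$
These splice into an acyclic complex $T$.

The module $T^0$ is killed by $2$. Its image in $T^1$ contains the nonzero element $e_J\otimes e_{B_1}=2(e_J\otimes1)$, where $J=\mathbb N\setminus B_1$. Hence $H^0(T/2T)\ne0$.

Map a contractible complex of free modules in degrees $\geq0$ onto $T$, and let $P$ be the kernel. It is acyclic. Its terms are projective, because each $T^i$ has projective dimension at most $1$. By flatness, $H^1(P/2P)\cong H^0(T/2T)\neq0$. Adding a contractible complex of sufficiently large free modules makes the terms of $P$ free.

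Write ${}_2R=\{x\in R:2x=0\}$. The exact sequences $0\to{}_2R\to R\to2R\to0$ and $0\to2R\to R\to R/2R\to0$ show that $P\otimes{}_2R$ is not acyclic either.

**The counterexample.** Put $U=R\oplus P$ and $F=C\otimes U$, and let $\psi:F\to C$ be the projection. Both systems are extendable and of differential coefficients. The map $\psi_{\Delta^0}$ is a quasi-isomorphism onto $R$.

Take $n=1$ and $\bar q(1)=1$. Let $K$ be the cone on a finite triangulation $X$ of $\mathbb RP^2$, with only the apex of weight $0$. Then $\widetilde F(K)=F(\Delta^1)\otimes F(X)$. Restriction to the base of $\Delta^1=c\Delta^0$ gives a surjection with contractible kernel,
$$\widetilde F_{\bar q}(K)\to U\otimes\tau_{\le1}F(X),$$
where $\tau_{\le1}$ is the canonical truncation. The same holds for $C$, compatibly with $\Psi$.

The map induced by $\Psi$ on these quotients kills the direct summand $P\otimes\tau_{\le1}C(X)$. The complex $C(X)$ is homotopy equivalent to $R\xrightarrow{0}R\xrightarrow{2}R$. So this summand is homotopy equivalent to $P\oplus(P\otimes{}_2R)[-1]$, which is not acyclic. Hence $\Psi$ is not a quasi-isomorphism.
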